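\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tN}{\widetilde{N}}

\theoremstyle{plain}
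\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notations}{Notations}

\begin{document}

\title{Stated character varieties over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14D20, 14L24, 13A50.}

\begin{abstract}
Korinman attached a Poisson scheme, the stated character variety, to a marked surface and a complex reductive group whose invariants are generated by curve functions. We study it for every split reductive group $G$ and over every base ring. We prove that it is a flat Poisson scheme over $\ZZ$, that its formation commutes with arbitrary base change, and that its fibres are Cohen--Macaulay in every characteristic. Closed surfaces are included; for the closed torus we invert the order of $\pi_1(G_{\mathrm{der}})$. Over an arbitrary field, we determine exactly when it is a variety: it is non-reduced if the surface has a closed component of positive genus and the characteristic divides this order, and it is normal in all other cases. The gluing sequences and the triangular decompositions extend to resolutions over any ring.
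\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\par \textbf{Character varieties in arbitrary characteristic}
\vspace{3mm}
\par Let $G$ be a split connected reductive group over $\ZZ$ and $\Sigma$ a compact connected oriented surface. The character scheme over a commutative ring $\Bbbk$ is the spectrum of $\Bbbk[\Hom(\pi_1\Sigma,G)]^G$. Over $\CC$ its singularities are well understood. If $\Sigma$ has boundary, it is a quotient of a smooth variety, so it is normal, and it is Cohen--Macaulay by the Hochster--Roberts theorem. If $\Sigma$ is closed, it is normal with symplectic singularities. This is due to Simpson \cite{Sim} and Bellamy--Schedler \cite{BS} in type A, and to Herbig--Schwarz--Seaton \cite{HSS} and Shu \cite{Shu} in general. The case of genus one rests on the work of Li--Nadler--Yun \cite{LNY}.

In characteristic $p$, taking invariants is not exact and the Hochster--Roberts theorem fails. It is not even clear that the character scheme over $\mathbb{F}_p$ is the reduction of the one over $\ZZ$. For free groups this follows from the theory of good filtrations \cite{Don}. Fargues and Scholze proved a similar statement for Langlands parameters \cite[\S VIII.5]{FS}. For closed surfaces, Liebeck and Shalev computed the dimension of the representation scheme in genus at least two \cite{LiS}. In genus one, Sempliner and Yang showed that the representation scheme is normal and Cohen--Macaulay if $p$ exceeds the Coxeter numbers of $G$, with $p\neq 19$ for $E_7$ and $p\neq 31$ for $E_8$ \cite{SY}.

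\vspace{3mm}
\par \textbf{Marked surfaces}
\vspace{3mm}
\par A \textit{marked surface} $\bS=(\Sigma,\mathcal{A})$ consists of a compact oriented surface, possibly disconnected, and finitely many disjoint intervals of $\partial\Sigma$, called boundary arcs. Its \textit{stated character variety} $\cX_G(\bS)$, introduced in \cite{Kor}, parametrizes the $G$-local systems trivialized along the arcs. The main theorem of that paper \cite[Theorem 1.1]{Kor} says that $\cX_G(\bS)$ is an affine Poisson variety, computes it, and describes the gluing of two arcs by a left exact sequence. It is proved over $\CC$, for the groups called standard, whose invariants are generated by curve functions. Reducedness for closed surfaces is left open there, except for $\GL_N$ and $\SL_N$.

\vspace{3mm}
\par \textbf{Main results of the paper}
\vspace{3mm}
\par Let $G^{sc}$ be the simply connected cover of the derived group of $G$, and let $Z$ be the kernel of $G^{sc}\to G$. It is a finite diagonalizable group scheme, of order $|Z|=|\pi_1(G_{\mathrm{der}})|$. Set
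$$\ZZ_{\bS}:=\begin{cases}\ZZ[1/|Z|] & \text{if a component of $\Sigma$ is a closed torus,}\\ \ZZ & \text{otherwise.}\end{cases}$$
For the Poisson structure, we fix an orientation of each arc and a classical $r$-matrix $r^+\in\fg_{\ZZ}^{\otimes 2}$, whose symmetric part $\tau$ is invariant and non-degenerate over $\CC$. An integer multiple of the standard $r$-matrix will do.

\begin{theorem}\label{thm_main}
Let $G$ be any split reductive group and $\bS$ any marked surface.
\begin{enumerate}
\item The scheme $\cX_G(\bS)$ is flat and of finite type over $\ZZ_{\bS}$. For every $\ZZ_{\bS}$-algebra $\Bbbk$,
$$\Bbbk[\cX_G(\bS)]=\Bbbk\otimes\ZZ_{\bS}[\cX_G(\bS)].$$
\item Its fibres over $\ZZ_{\bS}$ are Cohen--Macaulay. If $\Sigma$ is closed, those whose characteristic does not divide $|Z|$ are Gorenstein.
\item Let $\Bbbk$ be any field. If $\operatorname{char}\Bbbk$ divides $|Z|$ and $\Sigma$ has a closed component of positive genus, then $\Bbbk[\cX_G(\bS)]$ is not reduced. In all other cases it is geometrically normal.
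\item $\cX_G(\bS)$ is a Poisson scheme over $\ZZ_{\bS}$. Over $\CC$, its bracket is Goldman's for unmarked surfaces, and it is that of \cite{Kor} for standard groups.
\item Suppose $\Sigma$ connected. Over any ring, $\cX_G(\bS)$ is the usual character scheme if $\mathcal{A}=\emptyset$, and it is $G^d$ with $d=|\mathcal{A}|-\chi(\Sigma)$ otherwise.
\item Let $\bS'$ be obtained from $\bS$ by gluing a set $E$ of pairs of arcs. Let $\Bbbk$ be any ring and $A=\Bbbk[\cX_G(\bS)]$. The cobar complex of the action of $G^E$ is a resolution
$$0\to\Bbbk[\cX_G(\bS')]\to A\to\Bbbk[G^E]\otimes A\to\Bbbk[G^E]^{\otimes 2}\otimes A\to\cdots.$$
Over $\ZZ_{\bS}$, the first map is Poisson if the gluing respects the orientations of the arcs.
\end{enumerate}
\end{theorem}

\begin{corollary}[Triangular resolution]
Let $\bS$ be a triangulated marked surface with set of faces $F$ and set of inner edges $E$, and let $\mathbb{T}$ be the disc with three arcs. For every $G$ and every ring $\Bbbk$, the complex with terms $\Bbbk[G^E]^{\otimes i}\otimes\Bbbk[\cX_G(\mathbb{T})]^{\otimes F}$, $i\geq 0$, is a resolution of $\Bbbk[\cX_G(\bS)]$.
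\end{corollary}

The substance of Theorem \ref{thm_main} lies in items (1)--(3) for closed surfaces, where bad primes are allowed. To our knowledge, the base change and Cohen--Macaulay properties were not available there for general $G$, except for unspecified large primes. Over $\CC$, items (2) and (3) follow from the works quoted above, and the bracket for non-standard groups comes from \cite{FR,AKM,LBS,Nie}. Items (5) and (6) are elementary given the theory of good filtrations.

One case is not settled. For the closed torus and a prime dividing $|Z|$, we prove non-reducedness, but we do not know whether item (1) holds.

\vspace{3mm}
\par \textbf{Organization of the paper}
\vspace{3mm}
\par Section \ref{sec_def} contains the definitions, the gluing resolution and the non-reduced case.

In Section \ref{sec_modules} we resolve some equivariant $k[G]$-modules by free modules on tilting representations. The argument is modelled on Bezrukavnikov's treatment of the nilpotent cone \cite{Bez}. That the skyscraper sheaf at the identity is built from free modules was proved by Fargues and Scholze, who used it for base change \cite[\S VIII.5]{FS}.

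Section \ref{sec_open} deals with free groups. Following Hashimoto's use of Steinberg modules \cite{Has}, we show that $k[G^m]^G$ is strongly $F$-regular. We then apply the Frobenius contraction of \cite{GK} to the resolution of the skyscraper sheaf. This produces a resolution whose modules of covariants are Cohen--Macaulay, which is the main step towards item (2). In Section \ref{sec_closed} we pull it back along the product of commutators to treat closed surfaces of genus at least two.

Section \ref{sec_torus} is devoted to the torus. We degenerate one of the two holonomies, in the spirit of Knutson \cite{Knu} and of the computation of traces of cellular categories in \cite{EL}. In Section \ref{sec_poisson} we construct the bracket and finish the proof of Theorem \ref{thm_main}. Appendix \ref{app} proves a proposition needed for the torus. It adapts the braid group action of Bezrukavnikov--Riche \cite{BR}, the braid positivity of Bezrukavnikov--Mirkovi\'c \cite{BM} and an argument of Ginzburg \cite{Gin}.

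\section{Stated character varieties over a ring}\label{sec_def}

\subsection{Definition and discrete models}

\begin{definition}[\cite{Kor} for $\Bbbk=\CC$]
Let $\cR_G(\bS)$ be the affine scheme of functors $\rho:\Pi_1(\Sigma)\to G$ which are trivial on the paths contained in a boundary arc. The affine group scheme $\mathcal{G}$ of maps $g:\Sigma\to G$ equal to $1$ on the arcs acts on it: for a path $\gamma:v\to w$, one sets $(g\cdot\rho)(\gamma)=g(v)\rho(\gamma)g(w)^{-1}$. Over a ring $\Bbbk$, the scheme $\cX_G(\bS)$ is the spectrum of $\Bbbk[\cX_G(\bS)]:=\Bbbk[\cR_G(\bS)]^{\mathcal{G}}$.
\end{definition}

Let $\mathbb{V}\subset\Sigma$ be a finite set which meets every component and has exactly one point on each arc. Let $\mathring{\mathbb{V}}$ be the set of its points outside the arcs. Denote by $\cR_G(\bS,\mathbb{V})$ the scheme of functors to $G$ from the full subgroupoid of $\Pi_1(\Sigma)$ on $\mathbb{V}$.

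\begin{proposition}\label{prop_discrete}
For every ring $\Bbbk$, one has $\Bbbk[\cX_G(\bS)]=\Bbbk[\cR_G(\bS,\mathbb{V})]^{G^{\mathring{\mathbb{V}}}}$. In particular Theorem \ref{thm_main}(5) holds.
\end{proposition}

\begin{proof}
Let $\Omega$ be the complement of $\mathbb{V}$ and of the arcs. Choose a path $\gamma_v$ from each $v\in\Omega$ to $\mathbb{V}$. Restriction and the values $\rho(\gamma_v)$ give an isomorphism $\cR_G(\bS)\cong\cR_G(\bS,\mathbb{V})\times G^{\Omega}$. The factor $G^\Omega$ of $\mathcal{G}=G^{\mathring{\mathbb{V}}}\times G^\Omega$ acts by translations on the second factor only. This gives the formula. If $\Sigma$ is connected and $\mathcal{A}\neq\emptyset$, take $\mathring{\mathbb{V}}=\emptyset$; the groupoid on $\mathbb{V}$ is then free on $|\mathcal{A}|-\chi(\Sigma)$ arrows. If $\mathcal{A}=\emptyset$, take a single point for $\mathbb{V}$.
\end{proof}

\subsection{Good complexes and base change}

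\begin{notations}
From now on $k=\overline{\mathbb{F}}_p$, for an arbitrary prime $p$. Let $H$ be a connected reductive group over $k$, and $\nabla(\lambda)$ its induced module of highest weight $\lambda$. A bounded complex $M$ of rational $H$-modules is \textit{good} if $\mathrm{H}^i(H,M\otimes\nabla(\lambda))=0$ for all $i>0$ and all $\lambda$. A finite-dimensional module is \textit{tilting} if it and its dual are good. A module is \textit{acyclic} if it has no higher cohomology.
\end{notations}

We use the following facts \cite[II.4.16, II.4.20, II.4.21]{Jan}. A module of countable dimension is good if and only if it has a filtration by modules $\nabla(\lambda)$. Good complexes are stable under extensions, under the shift $[1]$, under direct summands and under tensor product with a good module. So a module with a finite left resolution by good modules is good, and the resolution remains exact on invariants. The $H\times H$-module $k[H]$ is good, hence $k[H]$ is also good for conjugation. A good complex $M$ has no cohomology in positive degrees, because $M=R\Gamma(H,M\otimes k[H])$ for the regular representation.

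\begin{lemma}\label{lemma_basechange}
Let a split reductive group $H$ act on a flat, finitely generated $\ZZ[1/N]$-algebra $A$. Suppose that $A\otimes\overline{\mathbb{F}}_p$ is acyclic for all $p\nmid N$. Then $A^H$ is flat and finitely generated. For every $\ZZ[1/N]$-algebra $\Bbbk$, the module $A\otimes\Bbbk$ is acyclic and $(A\otimes\Bbbk)^H=A^H\otimes\Bbbk$.
\end{lemma}

\begin{proof}
The algebra $A^H$ is finitely generated \cite{FvdK}, and each $\mathrm{H}^i(H,A)$ is a finite $A^H$-module \cite{vdK}. For $i>0$ this module is a torsion group, so it is killed by a non-zero integer. Its reduction modulo $p$ embeds in $\mathrm{H}^i(H,A/p)=0$, so it is divisible, hence zero. The augmented cobar complex is therefore an exact complex of torsion-free modules. Its cycles are flat, so it stays exact after any base change.
\end{proof}

\subsection{The gluing resolution}

The group $G^E$ acts on $\cX_G(\bS)$, each factor changing simultaneously the trivializations along the two arcs of a pair. Its invariants form the kernel in the gluing sequence of \cite{Kor}.

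\begin{proposition}\label{prop_gluing}
The sequence of Theorem \ref{thm_main}(6) is exact.
\end{proposition}

\begin{proof}
Choose $\mathbb{V}$ so that the gluing identifies the base points of paired arcs, and let $\mathbb{V}'$ be its image. By van Kampen's theorem, $\cR_G(\bS',\mathbb{V}')=\cR_G(\bS,\mathbb{V})$, and $\mathring{\mathbb{V}}'=\mathring{\mathbb{V}}\sqcup E$. So $\Bbbk[\cX_G(\bS')]=A^{G^E}$ by Proposition \ref{prop_discrete}. Write $A=\ZZ[G^d]\otimes A'$, where $A'$ comes from the unmarked components and carries the trivial action. Each factor $k[G]$ of $k[G^d]$ is filtered by tensor products of two good $G^E$-modules, one for each end of the corresponding arrow. So $k[G^d]$ is good, and Lemma \ref{lemma_basechange} applies to $\ZZ[G^d]$ with coefficient ring $A'$.
\end{proof}

\subsection{The role of the group $Z$}\label{sec_reduction}

Let $\Sigma_g$ be the closed surface of genus $g\geq 1$, and let
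$$\mu:(G^{sc})^{2g}\to G^{sc},\qquad \mu(a_1,b_1,\dots,a_g,b_g)=[a_1,b_1]\cdots[a_g,b_g].$$
Let $T'$ be the radical of $G$. The isogeny $G^{sc}\times T'\to G$ is a torsor under a finite diagonalizable group, and the preimage of $\Hom(\pi_1\Sigma_g,G)$ is $\mu^{-1}(Z)\times T'^{2g}$. The map $\mu$ descends to an invariant morphism
$$o:\Hom(\pi_1\Sigma_g,G)\to Z.$$
The coordinate rings of $G^m$, of $\Hom(\pi_1\Sigma_g,G)$ and of the fibres of $o$ are thus the degree zero parts of those of their preimages, for a $G$-stable grading by a finite group. Taking the degree zero part preserves flatness, goodness, normality and the Cohen--Macaulay property. It commutes with invariants. This lets us pass from $G^{sc}$ to $G$.

We recall some results of Steinberg \cite{St65} on a simply connected semisimple group over $k$. Its ring of class functions is the polynomial ring on the fundamental characters $\chi_i$. The map $\chi=(\chi_i)$ is smooth at regular elements, and the regular elements of each fibre form one conjugacy class. A regular element lies in finitely many Borel subgroups, and the irregular elements have codimension $3$. Centralizers of semisimple elements are connected.

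\begin{proposition}\label{prop_nonreduced}
The map $o^*:k[Z]\to k[\cX_G(\Sigma_g)]$ is injective. Hence $k[\cX_G(\Sigma_g)]$ is not reduced if $p$ divides $|Z|$.
\end{proposition}

\begin{proof}
Choose a regular $x\in G^{sc}(k)$ with $\chi(x)=0$. Its conjugacy class is an open subscheme of $\chi^{-1}(0)$. The centre multiplies each $\chi_i$ by a character, so $c\mapsto cx$ maps the scheme $Z$ into this class. The orbit map is faithfully flat, hence so is the projection to $Z$ of the scheme $\{(y,c)\in G^{sc}\times Z : yxy^{-1}=cx\}$. This projection factors through $o$, by $(y,c)\mapsto(y,x,1,\dots,1)$.
\end{proof}

\section{Equivariant modules over the group}\label{sec_modules}

\begin{notations}
Unless stated otherwise, in Sections \ref{sec_modules}--\ref{sec_torus} and in the appendix, $G$ is semisimple and simply connected over $k$, of dimension $n$ and rank $r$. We fix $T\subset B$, the roots of $B$ being negative. Let $\Lambda$ be the weight lattice, $\Lambda^+$ the set of dominant weights, $W$ the Weyl group, $w_0$ its longest element and $\lambda^*=-w_0\lambda$. The indecomposable tilting module of highest weight $\lambda$ is $V(\lambda)$.

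The \textit{height} of a weight is $|\nu|=\sum_{\alpha>0}|\langle\nu,\alpha^\vee\rangle|$, and the height of a module is the largest height of its weights. It is $W$-invariant. The weights of $V(\lambda)$ outside $W\lambda$ have height $<|\lambda|$.

We write $\cO=k[G]$, with the conjugation action, and $S=\cO^G=k[T]^W$. For a set $J$ of simple roots, let $S_J=k[T]^{W_J}$. Then $k[T]$ is free over $S_J$, and $S_J$ is free over $S$ \cite{St75}. For $\lambda\in\Lambda^+$, an index $\lambda$ stands for the set of simple roots orthogonal to $\lambda$. For a smooth $G$-variety $X$, let $\cD(X)$ be the bounded derived category of equivariant coherent sheaves. Functors between these categories are derived.
\end{notations}

\subsection{The Grothendieck--Springer maps}

Let $\tG=\{(x,gB): x\in gBg^{-1}\}=G\times^BB$, with its projections $\pi:\tG\to G$ and $\tG\to T$. For a standard parabolic subgroup $P_J$, let $\tG_J=G\times^{P_J}P_J$; it maps to $T/W_J$. The canonical bundles of these varieties are equivariantly trivial. Let $\cL(\nu)$ be the line bundle on $\tG$ with fibre $k_\nu$ over $B$. For $\lambda$ dominant, $\cL(\lambda)$ descends to $\tG_\lambda$. We define objects of $\cD(G)$ by
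$$\tN_\nu=R\Gamma(\tG,\cL(\nu)),\qquad N_\lambda=R\Gamma(\tG_\lambda,\cL(\lambda)).$$
For $V=\nabla(\lambda)$ or $V(\lambda)$, the projection $V\to k_\lambda$ gives a map $\varepsilon:V\otimes\cO\to N_\lambda$.

\begin{lemma}\label{lemma_GS}
The direct image of the structure sheaf under $\tG\to\tG_J$ is $\cO_{\tG_J}\otimes_{S_J}k[T]$. In particular $\tN_\lambda=N_\lambda\otimes_{S_\lambda}k[T]$, and $\tN_0\cong\cO^{\oplus|W|}$.
\end{lemma}

\begin{proof}
By smooth base change, it suffices to treat the map $\pi:\widetilde{L}\to L$, where $L$ is the Levi factor of $P_J$. Its derived group is simply connected. Let $t\in L$ be semisimple. The derived fibre of $\pi$ at $t$ is the derived intersection of the diagonal with the graph of $t$, in the square of the flag variety of $L$. The classical intersection is the fixed scheme $F$ of $t$, which is smooth and is a disjoint union of flag varieties. The excess conormal bundle is $\Omega_F$, so the $j$-th Tor sheaf is $\Omega^j_F$. Now $\mathrm{H}^i(F,\Omega_F^j)=0$ for $i\neq j$ \cite[II.6.18]{Jan}. So the derived fibre of $\pi_*\cO_{\widetilde{L}}$ at $t$ lies in degree $0$, and this complex is a vector bundle near $t$. Every non-empty closed invariant subset of $L$ contains a semisimple element, so it is a vector bundle everywhere.

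The fibres of $L\to L/L_{\mathrm{der}}$ are central translates of $L_{\mathrm{der}}$, so Steinberg's results apply to $L$. Over the regular locus, $\widetilde{L}\to L\times_{T/W_J}T$ is then finite and birational with smooth target, hence an isomorphism. The natural map between our two vector bundles is thus invertible in codimension one, hence everywhere.
\end{proof}

\begin{lemma}\label{lemma_weights}
Let $\lambda\in\Lambda^+$.
\begin{enumerate}
\item If $|\nu|\leq|\lambda|$, then $\RHom(\cL(\nu),\cL(\lambda))$ is $k[T]$ for $\nu=\lambda$, and is zero otherwise.
\item $\RHom(V\otimes\cO,N_\lambda)$ is zero if $V$ has height $<|\lambda|$. It is the free module $S_\lambda\varepsilon$ if $V=\nabla(\lambda)$ or $V(\lambda)$.
\item For $F,F'\in\cD(G)$, only finitely many groups $\Ext^i(F,F')$ are non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[II.4.10]{Jan}, $\mathrm{H}^i(B,k_\nu)=0$ unless $-\nu$ is a sum of at least $i$ simple roots. The weights of $k[B]$ under conjugation are sums of positive roots, and its zero weight space is the trivial submodule $k[T]$. The complex in (1) is $R\Gamma(B,k[B]\otimes k_{\lambda-\nu})$. It vanishes unless $\nu\geq\lambda$, and $\nu>\lambda$ implies $|\nu|>|\lambda|$. This proves (1). Filtering $V$ by characters of $B$, we obtain (2) after the faithfully flat extension $S_\lambda\to k[T]$. For (3), $\RHom(F,F')$ is a summand of $\RHom(\pi^*F,\pi^*F')$ by Lemma \ref{lemma_GS}. A finitely generated equivariant $k[B]$-module has finitely many weights $\leq 0$, so its $B$-cohomology is bounded.
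\end{proof}

\subsection{Simple reflections}\label{sec_simple}

Let $Y=\tG\times_G\tG$, with projections $p_1,p_2$ and line bundles $\cL(\nu,\nu')$. We map it to $T$ through $p_1$. The flags in relative position $w$ give a stratum $G\times^{B\cap{}^wB}(B\cap{}^wB)$. It is irreducible of dimension $n$ and smooth over $T$; let $Y_w$ be its closure. So $Y$ is a local complete intersection of the expected dimension, and the fibres of $Y\to T$ have dimension $n-r$. Over the regular semisimple locus, $Y$ is the disjoint union of the graphs of the action of $W$ on $\tG$. Hence $Y$ is reduced.

Let $s$ be a simple reflection, with root $\alpha$ and fundamental weight $\omega$. The module $\operatorname{ind}_B^{P_s}k_\omega$ gives a bundle $\mathcal{E}$ of rank two on $\tG$. The element $x$ acts on it and preserves the line $\ell_1=\cL(s\omega)$. It acts by $e^{s\omega}$ on $\ell_1$ and by $e^\omega$ on $\mathcal{E}/\ell_1$. In the $\mathbb{P}^1$-bundle $\mathbb{P}$ of lines $\ell_2\subset\mathcal{E}$, the scheme $\tG\times_{\tG_s}\tG$ is the zero locus of the composite
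$$\ell_2\xrightarrow{\,x-e^\omega\,}\ell_1\longrightarrow\mathcal{E}/\ell_2 .$$
The second arrow cuts out the diagonal $Y_1$. The first one cuts out a divisor contained in $Y$ which agrees with $Y_s$ over the regular semisimple locus, hence is $Y_s$. Thus $\tG\times_{\tG_s}\tG$ is the divisor $Y_1+Y_s$ of $\mathbb{P}$, and
\begin{equation}\label{eq_divisors}
\cO_{\mathbb{P}}(Y_1)=\cL(-s\omega,\omega),\qquad \cO_{\mathbb{P}}(Y_s)=\cL(s\omega,-s\omega),\qquad Y_1\cap Y_s=\{e^\alpha=1\}\subset Y_1,
\end{equation}
the last one being an equality of schemes.

Let $\sT_s=p_{1*}p_2^*$ be the endofunctor of $\cD(\tG)$ given by the correspondence $Y_s$. Let $\cD_{<h}(\tG)$ be the thick subcategory generated by the $\cL(\nu)$ with $|\nu|<h$.

\begin{lemma}\label{lemma_Ts}
Let $m=\langle\nu,\alpha^\vee\rangle$. One has $\sT_s\cL(\nu)\cong\cL(s\nu)$ for $m\in\{0,-1\}$, and the same holds in the quotient by $\cD_{<|\nu|}(\tG)$ for all $m\leq 0$. The functor $\sT_s$ preserves each $\cD_{<h}(\tG)$, and $\pi_*\sT_s\cong\pi_*$.
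\end{lemma}

\begin{proof}
Let $I(\nu)$ be the complex on $\tG$ attached to $R\operatorname{ind}_B^{P_s}k_\nu$. By \eqref{eq_divisors}, there is a triangle
$$\cL(-s\omega)\otimes I(\nu+s\omega)\to I(\nu)\to\sT_s\cL(\nu).$$
For $m\geq0$, $I(\nu)$ lies in degree $0$ and has weights $\nu,\nu-\alpha,\dots,s\nu$. For $m=-1$ it vanishes. For $m\leq-2$ it lies in degree $1$ and has weights $\nu+\alpha,\dots,s\nu-\alpha$. So the first term of the triangle vanishes for $m=0$, and for $m<0$ it lies in degree $1$ with weights $\nu+\alpha,\dots,s\nu$. For any $m$, all the weights which occur lie between $\nu$ and $s\nu$, and those strictly between have height $<|\nu|$. This proves all assertions but the last. The last follows from $\pi p_1=\pi p_2$ and $p_{2*}\cO_{Y_s}=\cL(0)$, since $Y_s$ is symmetric.
\end{proof}

\subsection{Resolutions by tilting modules}

Let $\cT_{<h}$ be the category of direct summands of the equivariant modules $V\otimes\cO$, with $V$ tilting of height $<h$. Let $\cT$ be their union. Since $\cO$ is good, there are no higher extensions between objects of $\cT$. So the thick subcategory $\cD_{<h}(G)$ generated by $\cT_{<h}$ is its bounded homotopy category. It contains $V\otimes\cO$ for every $V$ of height $<h$. We will use the following remark.
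\begin{itemize}
\item[$(\ast)$] If $F\in\cD_{<h}(G)$ and $\Ext^i(\cT_{<h},F)=0$ for $i>0$, then $F$ is a complex of objects of $\cT_{<h}$ in degrees $\leq0$.
\end{itemize}
Indeed, if the last term of a complex representing $F$ has positive degree, the last differential is a split surjection, and the complex can be shortened.

\begin{proposition}\label{prop_resolution}
Let $\lambda\in\Lambda^+$ and $V=\nabla(\lambda)$ or $V(\lambda)$. Then $N_\lambda$ is a good module in degree $0$, the map $\varepsilon:V\otimes\cO\to N_\lambda$ is onto, and its kernel has a finite left resolution by objects of $\cT_{<|\lambda|}$.
\end{proposition}

\begin{proof}
We use induction on $h=|\lambda|$. By the induction hypothesis and Lemmas \ref{lemma_GS} and \ref{lemma_Ts}, $\pi_*$ maps $\cD_{<h}(\tG)$ to $\cD_{<h}(G)$. Let $\mathcal{C}=\cD(G)/\cD_{<h}(G)$. By the same lemmas, $\tN_\nu\cong N_\lambda^{\oplus|W_\lambda|}$ in $\mathcal{C}$ for $\nu\in W\lambda$. Now $(V\otimes\cO)^{\oplus|W|}=\pi_*(V\otimes\cL(0))$ is an iterated extension of the $\tN_\nu$, where $\nu$ runs through the weights of $V$. In $\mathcal{C}$ it is therefore an iterated extension of $|W|$ copies of $N_\lambda$.

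By Lemma \ref{lemma_weights}(2), morphisms to $N_\lambda[i]$ are the same in $\mathcal{C}$ and in $\cD(G)$. So $S_\lambda^{\oplus|W|}$ is an iterated extension of $|W|$ copies of $\RHom(N_\lambda,N_\lambda)$. This complex is bounded, by Lemma \ref{lemma_weights}(3). Its lowest and highest cohomology degrees survive in such an extension, so it lies in degree $0$. It is then a torsion-free $S_\lambda$-module of rank one, and its surjection onto $S_\lambda\varepsilon$ is an isomorphism.

Let $K$ be the fibre of $\varepsilon$. We have shown that $\RHom(K,N_\lambda)=0$. But in $\mathcal{C}$ the object $K$ lies in the thick subcategory generated by $N_\lambda$. So $K=0$ in $\mathcal{C}$, that is, $K\in\cD_{<h}(G)$. For $F\in\cT_{<h}$, the complex $\RHom(F,K)=\RHom(F,V\otimes\cO)$ lies in degree $0$. We conclude by $(\ast)$, since $N_\lambda$ has no cohomology in negative degrees.
\end{proof}

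\begin{corollary}\label{cor_point}
Let $\fm\subset\cO$ be the ideal of the identity and $k_1=\cO/\fm$. Both have finite left resolutions by objects of $\cT$. For $k_1$ there is one of length $n$ on which the centre of $G$ acts trivially.
\end{corollary}

\begin{proof}
One passes from $B$ to its unipotent radical, then to $\{1\}$, through a chain of normal subgroups, each cut out in the previous one by a semi-invariant non-zero-divisor. So the structure sheaf of $\{1\}\times G/B$ lies in some $\cD_{<h}(\tG)$. Its direct image $k_1$ then lies in $\cD_{<h}(G)$, and so does $\fm$. Both are good, because $\cO=k\oplus\fm$ as a $G$-module, so $(\ast)$ applies. For $V$ tilting, $\Ext^i(k_1,V\otimes\cO)=\mathrm{H}^{i-n}(G,V)$ vanishes for $i>n$. So a resolution of $k_1$ of length $>n$ begins with a split injection, and can be shortened. Finally, take the invariants of the centre.
\end{proof}

\section{Unmarked surfaces with boundary}\label{sec_open}

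\begin{notations}
In this section $A=k[G^m]$ and $q=p^e$. We write $A^q$ for the subring of $q$-th powers, $G_e$ for the Frobenius kernel, $M^{(e)}$ for the Frobenius twist, and $\St=\St_e$ for the Steinberg module. We refer to \cite[II.3, II.10 and II.E]{Jan} for the following facts. The module $\St$ is tilting and self-dual, and it is simple and projective over $G_e$. The modules $\St\otimes\nabla(\lambda)^{(e)}$ are good. One has $\St_e=\St_{e'}\otimes\St_{e-e'}^{(e')}$. For a fixed finite-dimensional $V$, the module $\St_e\otimes V$ is tilting when $e$ is large. A map of $A^q$-modules is called \textit{split} if it has an $A^q$-linear and $G$-equivariant retraction.
\end{notations}

\subsection{Frobenius splittings}

\begin{lemma}\label{lemma_split}
\begin{enumerate}
\item The map $\St^*\otimes\St\otimes\cO^q\to\cO$ given by matrix coefficients is split.
\item The inclusion $\St\otimes A^q\to\St\otimes A$ is split.
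\item If $V\subset A^{\oplus N}$ is a finite-dimensional submodule, then $\St\otimes V\otimes A^q\to\St\otimes A^{\oplus N}$ is split for large $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $G_e$ act on $\cO$ by translation. By the tensor identity, the map is an isomorphism onto the $\St$-isotypic part. This is a block, and the sum of the other blocks is stable under $G\times G$ and $\cO^q$.

(2) Treating one factor of $G^m$ at a time, we may assume $A=\cO$. View $\St\otimes\cO$ as the space of maps $f:G\to\St$, and compose the inclusion with the equivariant automorphism $f\mapsto(x\mapsto xf(x))$. The result is the map induced by $v\mapsto\sum_i v_i\otimes v_i^*\otimes v$, followed by the map of (1) on the last factors. The former has the retraction $u\otimes\phi\otimes v\mapsto\phi(v)u$.

(3) The orders of vanishing of the non-zero elements of $V$ are bounded. So for some $q'=p^{e'}$, the map of projective $A^{q'}$-modules $V\otimes A^{q'}\to A^{\oplus N}$ is injective on every fibre, and has a linear retraction. The translates of this retraction span a finite-dimensional $G$-module $M$, and restriction maps $M$ onto $k\cdot\mathrm{id}$, with some kernel $K$. For large $e$ one has $\mathrm{H}^1(G,\End(\St_e)\otimes K)=0$. So the identity lifts to an invariant of $\End(\St_e)\otimes M$, which splits $\St_e\otimes V\otimes A^{q'}\to\St_e\otimes A^{\oplus N}$. It remains to split $\St_e\otimes A^q\to\St_e\otimes A^{q'}$. This is the Frobenius twist of (2) for $e-e'$, tensored by $\St_{e'}$.
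\end{proof}

\begin{proposition}\label{prop_open}
The ring $A^G$ is strongly $F$-regular. In particular it is normal and Cohen--Macaulay.
\end{proposition}

\begin{proof}
Let $0\neq a\in A^G$. Lemma \ref{lemma_split}(3) for $V=ka$ gives an equivariant $A^q$-linear map $\phi:\St\otimes A\to\St\otimes A^q$ with $\phi(v\otimes a)=v\otimes1$. For $f\in A^G$, the map $v\mapsto\phi(v\otimes f)$ lies in $\Hom_G(\St,\St\otimes A^q)=(A^G)^q$. We obtain an $(A^G)^q$-linear map $A^G\to(A^G)^q$ sending $a$ to $1$. This is the definition of strong $F$-regularity, which implies the other two properties \cite{HH}.
\end{proof}

\subsection{Modules of covariants}

\begin{lemma}\label{lemma_embed}
Let $m\geq2$. The stabilizer of a general point of $G^m$ is the centre, and $\dim A^G=(m-1)n$. Every finite-dimensional module $V$ on which the centre acts trivially embeds in some $A^{\oplus N}$.
\end{lemma}

\begin{proof}
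The scheme-theoretic centralizer of a regular element of $T$ is $T$. The centralizer in $T$ of a general element of the big cell is the centre. So a dense open subset of $G^m$ is a torsor under the adjoint group. By descent, the equivariant rational maps $G^m\dashrightarrow V^*$ span $V^*$ at the generic point. The ring $A$ is factorial with constant units, and $G$ has no non-trivial character. So the denominators of these maps, and those of the invariant rational functions, lie in $A^G$. Both assertions follow.
\end{proof}

For a $G$-module $M$, set $\Psi(M)=\Hom_{G_e}(\St,\St\otimes M)$, a module over $G/G_e\cong G$. The functor $\Psi$ is exact, and it commutes with duality on finite-dimensional modules. It preserves good modules, because
$$\mathrm{H}^i(G,\nabla(\lambda)\otimes\Psi(M))=\mathrm{H}^i(G,\nabla(\lambda)^{(e)}\otimes\St\otimes\St\otimes M).$$
It sends equivariant $\cO$-modules to equivariant modules over $\cO^q\cong\cO$, and $\Psi(k_1)=k_1$.

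\begin{proposition}\label{prop_covariants}
Let $m\geq4$. There are a tilting module $U$ and $f\in S$ with $f(1)\neq0$ such that:
\begin{enumerate}
\item $(U\otimes A)^G$ is a maximal Cohen--Macaulay $A^G$-module;
\item $k_1$ has an equivariant resolution of length $n$ by direct summands of $U\otimes\cO[1/f]$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Corollary \ref{cor_point}, $k_1$ has a resolution of length $n$ by summands of $V\otimes\cO$, where $V$ is tilting and the centre acts trivially on it. Embed $V$ in $k[G^{m-2}]^{\oplus N}$ and take $e$ large. Apply Lemma \ref{lemma_split}(1) to the first two factors of $G^m$, and Lemma \ref{lemma_split}(3) to the others. This shows that $\St^{\otimes4}\otimes V\otimes A^q$ is an equivariant direct summand of the $A^q$-module $A^{\oplus N}$. Its invariants form a summand of $(A^G)^{\oplus N}$, hence a maximal Cohen--Macaulay $(A^G)^q$-module by Proposition \ref{prop_open}. Taking first the invariants of $G_e$, we find that $(U'\otimes A)^G$ is maximal Cohen--Macaulay over $A^G$, where $U'$ is the tilting module $\Psi(V\otimes\St\otimes\St)$.

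Now apply $\Psi$ to the resolution. We get a resolution of $k_1$ of length $n$ by summands of $P=\Psi(V\otimes\cO)$. This is a good and projective $\cO$-module, and its fibre at $1$ is $U:=\Psi(V\otimes k[G_e])$. Tensoring the resolutions of Corollary \ref{cor_point} with $P$ shows that $U$ and $\fm P$ are good. The integral of $G_e$ makes $k[G_e]$ a self-dual $G$-module, so the same argument for $V^*$ shows that $U$ is tilting. For conjugation,
$$\operatorname{ch}k[G_e]=q^r\prod_{\alpha}\frac{1-e^{q\alpha}}{1-e^{\alpha}}=q^r(\operatorname{ch}\St)^2,$$
where the product is over all roots. As $\Psi$ is exact, the tilting modules $U$ and $U'^{\oplus q^r}$ have the same character, so they are isomorphic. This proves (1).

Since $\Ext^1_G(U,\fm P)=0$, the identity of $U$ lifts to an equivariant map $U\otimes\cO\to P$. It is invertible outside a closed invariant set which does not contain $1$, hence after inverting some $f\in S$ with $f(1)\neq 0$. This proves (2).
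\end{proof}

\section{Closed surfaces of genus at least two}\label{sec_closed}

Let $g\geq2$, let $z\in G(k)$ be central, and let $R_z=k[\mu^{-1}(z)]$. The next lemma refines the point count of \cite{LiS}.

\begin{lemma}\label{lemma_count}
The scheme $\mu^{-1}(z)$ is normal of dimension $(2g-1)n$, and $\mu$ is flat along it. On a dense open subset the stabilizers are finite.
\end{lemma}

\begin{proof}
We may assume that $G$ is almost simple. Let $q$ be a large power of $p$ over which our data are defined, and let $\Gamma=G(\mathbb{F}_q)$. By Frobenius' formula, the number of ways of writing $w\in\Gamma$ as a product of $j$ commutators is
$$|\Gamma|^{2j-1}(1+\epsilon_j(w)),\qquad \epsilon_j(w)=\sum_{\psi\neq1}\psi(w)\,\psi(1)^{1-2j},$$
where $\psi$ runs through the irreducible characters. There are $O(q^r)$ of these \cite{FG}, and $\psi(1)^{-1}=O(q^{-r})$ for $\psi\neq1$ \cite{LaS}. By orthogonality, the mean of $\epsilon_j^2$ is $O(q^{-r})$.

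Put $\epsilon=\epsilon_1(w)$ and $\epsilon'=\epsilon_{g-1}(w^{-1}z)$. The number of points of $\mu^{-1}(z)$ is $|\Gamma|^{2g-1}$ times the mean of $(1+\epsilon)(1+\epsilon')$, and this mean tends to $1$. By the Lang--Weil estimates, the fibre has dimension $(2g-1)n$. So it is a local complete intersection, and $\mu$ is flat along it.

Let $D\subset G^2$ be closed of codimension $c\geq 1$, and let $|\Gamma|\beta(w)$ be the number of points of $D$ with commutator $w$. Then $0\leq\beta\leq1+\epsilon$, and the mean of $\beta$ is $O(q^{-c})$. Separating the cases $\epsilon'\leq1$ and $\epsilon'>1$, we get
$$\beta(1+\epsilon')\leq2\beta+2\epsilon'^2+2|\epsilon\epsilon'|.$$
So the part of $\mu^{-1}(z)$ where $(a_1,b_1)\in D$ has codimension at least $\min(c,r)$. With Lemma \ref{lemma_embed}, this proves the assertion on stabilizers.

It remains to prove smoothness in codimension one. By Poincar\'e duality, as in \cite{Gol84}, the cokernel of $d\mu$ at a point of $\mu^{-1}(z)$ is dual to the subspace of $\fg^*$ fixed by all the $a_i,b_i$. Note that $(\fg^*)^G=0$, because $\fg$ is spanned by the root vectors and the coroots.

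If $r=1$, the stabilizer of a non-zero $\xi\in\fg^*$ contains no Borel subgroup, so it has dimension $\leq1$. The singular locus then has dimension at most $2+2g\leq(6g-3)-2$.

If $r\geq2$, let $D$ be the closed set of pairs fixing a non-zero $\xi\in\fg^*$. It suffices to show that $c\geq2$. If $a\in T$ is regular, the vectors fixed by $a$ are fixed by $T$. Their stabilizers are among the finitely many proper closed subgroups containing $T$, and these have codimension $\geq2$. So $D$ has codimension $\geq2$ where one of the two entries is regular semisimple. The remaining pairs have codimension $2$ in $G^2$.
\end{proof}

\begin{proposition}\label{prop_genus}
The module $R_z$ is good, and $R_z^G$ is normal and Cohen--Macaulay of dimension $(2g-2)n$.
\end{proposition}

\begin{proof}
Let $A=k[G^{2g}]$. Pull back the resolution of Proposition \ref{prop_covariants} along $z^{-1}\mu$. By flatness, we get a resolution of $R_z$ of length $n$ by summands of $U\otimes A[1/f]$, where $f$ now denotes the pulled back invariant. These modules are good. So $R_z$ is good, and the invariants form a resolution of $R_z^G$ of length $n$ by maximal Cohen--Macaulay $A^G[1/f]$-modules. Hence $R_z^G$ has depth at least $\dim A^G-n=(2g-2)n$ at each closed point. By Lemma \ref{lemma_count}, it is normal and its dimension is at most $(2g-2)n$.
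\end{proof}

\begin{corollary}\label{cor_genus}
Let $G$ be any split reductive group and $g\geq2$. Then $\Hom(\pi_1\Sigma_g,G)$ is flat over $\ZZ$, and its coordinate ring over $k$ is good. The ring $k[\cX_G(\Sigma_g)]$ is Cohen--Macaulay, and it is normal if $p\nmid|Z|$.
\end{corollary}

\begin{proof}
By Section \ref{sec_reduction}, it suffices to treat $\mu^{-1}(Z)\subset(G^{sc})^{2g}$. By Lemma \ref{lemma_count} and the fibrewise criterion, it is flat over $Z$, hence over $\ZZ$. So $k[\mu^{-1}(Z)]$ has a finite filtration by invariant ideals with quotients $R_z$. It is good, and its ring of invariants is filtered by the $R_z^G$, which are Cohen--Macaulay of the same dimension. If $p\nmid|Z|$, this ring is the product of the $R_z^G$.
\end{proof}

\section{The case of the torus}\label{sec_torus}

Let $\fC_G=\Hom(\ZZ^2,G)$ be the scheme of commuting pairs $(x,y)$. The commutator map is not flat along it, so the previous method does not apply.

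\subsection{Local models}

In this subsection $G$ is any split reductive group, and $\mathbb{W}$ is the ring of Witt vectors of $k$. Let $\fC_G^1=o^{-1}(1)$. It is open and closed in $\fC_G$ if $p\nmid|Z|$.

Two commuting semisimple elements $a,b\in G(k)$ generate a finite group $\Gamma$ of order prime to $p$. The scheme $\Hom(\Gamma,G)$ is smooth and its orbits are open, because $\Gamma$ has no higher cohomology in characteristic $p$. So $\Gamma$ lifts to $G(\mathbb{W})$, and the orbit of $(a,b)$ is closed. Let $H$ be the centralizer of the lift; it is smooth over $\mathbb{W}$. We use the following fact \cite[\S VIII.5]{FS}. If a finite solvable group of order prime to $p$ acts on a connected reductive group over $k$, then the fixed group has reductive identity component, and its component group has order prime to $p$.

\begin{lemma}\label{lemma_slice}
\begin{enumerate}
\item The map $G\times^H\fC_H\to\fC_G$, $(g,u,v)\mapsto g(au,bv)g^{-1}$, induces an isomorphism of formal neighbourhoods at $(1,1,1)$, over $\mathbb{W}$.
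\item The orbit closure of a commuting pair $(x,y)$ over $k$ contains its semisimple part $(x_s,y_s)$.
\item If $p\nmid|\pi_1(G_{\mathrm{der}})|$, then $p\nmid|\pi_1(H^\circ_{k,\mathrm{der}})|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $C$ be an Artin local $\mathbb{W}$-algebra with residue field $k$. The kernel of $G(C)\to G(k)$ is killed by a power of $p$. So a commuting lift of $(a,b)$ has finite order, and factors uniquely into a prime-to-$p$ part and a $p$-part, which commute. The first is a lift of $\Gamma$. It is conjugate to the chosen lift by an element of the kernel, which is unique up to the kernel of $H(C)\to H(k)$. After this conjugation, the $p$-part is an arbitrary commuting pair of $H(C)$ lifting $(1,1)$.

(2) Take $(a,b)=(x_s,y_s)$. The unipotent parts of $x$ and $y$ lie in $H^\circ$ and generate a unipotent subgroup. This subgroup lies in the unipotent radical of a Borel subgroup of $H^\circ$, so a cocharacter of $H^\circ$ contracts it.

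(3) Let $K$ be connected reductive over $k$, with cocharacter lattice $X_*$, coroot lattice $Q^\vee$ and Weyl group $W_K$. For $v=\gamma/p^j\in X_*[1/p]$, let $D_v$ be the image of the group scheme of $p^j$-th roots of unity under $\gamma$. The component group of the centralizer $C_K(D_v)$ is the stabilizer of $v$ in $X_*\rtimes W_K$, modulo its stabilizer in $Q^\vee\rtimes W_K$. It embeds in $\pi_1(K)=X_*/Q^\vee$, and it is a $p$-group because $v-wv\in Q^\vee[1/p]$. Conversely, an element of order $p$ of $\pi_1(K)$ lifts to an element of order $p$ of the stabilizer of an alcove. This lift fixes the barycentre $v$ of the orbit of $0$, so it gives an element of order $p$ in the component group of $C_K(D_v)$.

Now take $v$ for $K=H_k^\circ$. By hypothesis $\pi_1(G)$ has no $p$-torsion, so $C_G(D_v)$ is connected. The component group of $C_H(D_v)=C_G(D_v)^\Gamma$ then has order prime to $p$, and so does that of its open subgroup $C_{H^\circ}(D_v)$. Hence $\pi_1(H_k^\circ)$ has no $p$-torsion.
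\end{proof}

\subsection{Simply connected groups}\label{sec_sc}

Let $G$ be simply connected again. Let $R=k[\fC_G]$, which is an $\cO$-algebra through $x$. For $\lambda\in\Lambda^+$, define
$$Q_\lambda=N_\lambda\otimes_{\cO\otimes S_\lambda}N_{\lambda^*},$$
where $b\in S_\lambda$ acts on the second factor by $w_0b$. The map $(gT,t)\mapsto(gtg^{-1},gB,gw_0B)$ identifies $G/T\times T$ with the open stratum of $Y_{w_0}$, and $\cL(\lambda,\lambda^*)$ is trivial on it. Multiplying sections gives a map $\iota_\lambda:Q_\lambda\to k[G/T\times T]$.

\begin{proposition}\label{prop_key}
The map $\iota_\lambda$ is injective, and $Q_\lambda$ is good and flat over $S$.
\end{proposition}

We prove Proposition \ref{prop_key} in Appendix \ref{app}. We also need the Schubert basis of equivariant $K$-theory \cite{KK}. The ring $k[T]\otimes_Sk[T]$ is $k\otimes K_T(G/B)$, and restriction to the fixed point $v\in W$ is restriction to the graph $\{(t,v^{-1}t)\}$. The classes $c_w$ of the structure sheaves of the Schubert varieties form a basis over the first factor $k[T]$. They satisfy
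\begin{equation}\label{eq_schubert}
c_w|_v=0\ \text{ unless }v\leq w,\qquad c_w|_w=\text{unit}\cdot\prod_{\alpha>0,\ s_\alpha w>w}(1-e^\alpha).
\end{equation}
The $c_w$ with $w$ maximal in $wW_\lambda$ form a basis of $k[T]\otimes_SS_\lambda=k\otimes K_T(G/P_\lambda)$.

\begin{proposition}\label{prop_sc}
The ring $R$ is good and normal. The ring $R^G$ is isomorphic to $k[T\times T]^W$ and is Cohen--Macaulay.
\end{proposition}

\begin{proof}
\textbf{Step 1: a filtration.} For a tilting module $V$, $u\in V\otimes\cO$ and $\phi\in V^*\otimes\cO$, define
$$\kappa(u,\phi)=\langle\phi(x),y\,u(x)\rangle\in R.$$
Let $R_h$ be the span of these elements for $V$ of height $\leq h$. Every finite-dimensional module $M$ embeds in the tilting module $\St_e\otimes\St_e\otimes M$, for $e$ large, so $R=\bigcup R_h$. An equivariant map $\psi:V'\otimes\cO\to V\otimes\cO$ satisfies $\psi(yxy^{-1})=y\psi(x)y^{-1}$. So $\psi(x)$ commutes with $y$ on the scheme $\fC_G$, and
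\begin{equation}\label{eq_trace}
\kappa(\psi u,\phi)=\kappa(u,\psi^*\phi).
\end{equation}

Take $V=V(\lambda)$ with $|\lambda|=h$, so that $V^*=V(\lambda^*)$. By Proposition \ref{prop_resolution}, the kernel of $\varepsilon$ is the image of such a map $\psi$, with $V'$ of height $<h$. The same holds for $V^*$. By \eqref{eq_trace}, $\kappa$ induces a map $N_\lambda\otimes_{\cO}N_{\lambda^*}\to R_h/R_{h-1}$.

Let $b\in S_\lambda$. The kernel of $\varepsilon$ is good, so there is an endomorphism $\psi_b$ of $V\otimes\cO$ with $\varepsilon\psi_b=b\varepsilon$. For $t\in T$, $\psi_b(t)$ acts by $b(t)$ on the line of weight $\lambda$. By equivariance, $\psi_b^*(t)$ acts by $b(w_0t)$ on the line of weight $\lambda^*$. So $\varepsilon\psi_b^*=(w_0b)\varepsilon$, by Lemma \ref{lemma_weights}(2). Using \eqref{eq_trace} again, we obtain a surjection
\begin{equation}\label{eq_graded}
\bigoplus_{|\lambda|=h}Q_\lambda\to R_h/R_{h-1}.
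\end{equation}

Pull back $f\in R$ along $(gT,t,t')\mapsto(gtg^{-1},gt'g^{-1})$, and expand the result as $\sum_\nu f_\nu(gT,t)\,e^\nu(t')$. For $\lambda$ dominant of height $h$, the map $f\mapsto f_\lambda$ kills $R_{h-1}$. Its composite with \eqref{eq_graded} is $\iota_\lambda$ on $Q_\lambda$, up to a non-zero scalar, and zero on the other summands. By Proposition \ref{prop_key}, \eqref{eq_graded} is an isomorphism. So $R$ is good and flat over $S$, and it embeds in the domain $k[G/T\times T\times T]$.

\textbf{Step 2: normality.} First let $G=\SL_2$. The scheme $\fC_{\GL_2}$ is defined by the maximal minors of a generic $2\times3$ matrix, so it is Cohen--Macaulay. It has the finite flat cover $\fC_{\SL_2}\times\mathbb{G}_m^2$, so $\fC_{\SL_2}$ is Cohen--Macaulay too. Where $x$ is not scalar, $y=a+bx$, and $\fC_{\SL_2}$ is smooth over the surface $a^2+\vartheta ab+b^2=1$, where $\vartheta=\operatorname{tr}x$. This surface has finitely many singular points in every characteristic. The same holds where $y$ is not scalar, and only finitely many points remain. So $\fC_{\SL_2}$ is normal.

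In general, suppose that the centralizer of $x_s$ has semisimple rank $\leq1$. By Lemma \ref{lemma_slice}, Section \ref{sec_reduction} and the case of $\SL_2$, the scheme $\fC_G$ is normal at $(x_s,y_s)$, hence at $(x,y)$. So $R\otimes_SS_{\mathfrak{p}}$ is normal for every prime $\mathfrak{p}\subset S$ of height one. Since $R$ is flat over $S$, it is the intersection of these rings, and it is normal.

\textbf{Step 3: invariants.} By Step 1, $R^G$ embeds in $k[T\times T]^W$. The invariant $\operatorname{tr}(\psi_b(x)y)$ restricts to $\sum_{w\in W/W_\lambda}w(b\otimes e^\lambda)$, plus terms of smaller height in the second variable. So the embedding is onto. For the filtration by this height, the graded ring is $\bigoplus_{\lambda\in\Lambda^+}S_\lambda e^\lambda$. It contains the polynomial ring $S[\Lambda^+]$.

Let $\eta_w$ be the sum of the fundamental weights $\omega_i$ with $ws_i>w$. Then $w$ is maximal in $wW_\lambda$ exactly when $\lambda\in\eta_w+\Lambda^+$. So after the extension $S\to k[T]$, the graded ring becomes free over $k[T][\Lambda^+]$, with basis $c_we^{\eta_w}$. It is therefore finite and flat over $S[\Lambda^+]$, hence Cohen--Macaulay, and so is $R^G$.
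\end{proof}

\subsection{The general case}

\begin{proposition}\label{prop_torus}
Let $G$ be any split reductive group and suppose $p\nmid|Z|$. Then $k[\fC_G]$ is normal and acyclic, its ring of invariants is Cohen--Macaulay, and $\fC_G$ is flat over $\ZZ_{(p)}$.
\end{proposition}

\begin{proof}
We first work over $k$. Let $(a,b)$ and $H$ be as in Lemma \ref{lemma_slice}, and let $C=\fC^1_{H^\circ}$. By part (3) of the lemma, $C$ is open in $\fC_H$. By Proposition \ref{prop_sc} and Section \ref{sec_reduction}, $k[C]$ is normal and $H^\circ$-acyclic, with Cohen--Macaulay invariants. The same holds for $H$, since $H/H^\circ$ has order prime to $p$. The map $G\times^HC\to\fC_G$ is \'etale at the base point. So $\fC_G$ is normal at semisimple pairs, hence everywhere by part (2).

We now use Luna's fundamental lemma in characteristic $p$ \cite[Theorem 6.2]{BaR}. It concerns an equivariant map of normal affine varieties which is \'etale along a closed orbit and sends it injectively onto a closed orbit. On a saturated neighbourhood of the orbit, such a map is the base change of an \'etale map of quotients. Cohomology commutes with this flat base change, and $\mathrm{H}^i(G,k[G\times^HC])=\mathrm{H}^i(H,k[C])$ because $G/H$ is affine. These \'etale maps cover the quotient of $\fC_G$. This gives acyclicity and the Cohen--Macaulay property.

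Each irreducible component of $\fC_{G,k}$ contains a semisimple pair $(a,b)$. By normality it also contains the pairs $(at,b)$, for $t$ in a maximal torus of $H_k$. For general $t$, the identity component of the centralizer of $(at,b)$ is this torus. An infinitesimal deformation of a torus is a torus, so $\fC_G$ is smooth over $\mathbb{W}$ at such a point, by Lemma \ref{lemma_slice}(1). The torsion ideal $\mathfrak{a}$ of $\mathbb{W}[\fC_G]$ thus vanishes at the generic points of the special fibre, which is reduced. So $\mathfrak{a}\subset(p)$. Then $\mathfrak{a}=p\mathfrak{a}$, and $\mathfrak{a}=0$ because a power of $p$ kills it.
\end{proof}

\section{Poisson structure and end of the proof}\label{sec_poisson}

Here $G$ is any split reductive group over $\ZZ$.

\subsection{Flatness and singularities}

\begin{proof}[Proof of Theorem \ref{thm_main}(1)--(3)]
Choose $\mathbb{V}$ with one point in each unmarked component, and no other point outside the arcs. Then $\cR_G(\bS,\mathbb{V})$ is a product of schemes $G^m$ and $\Hom(\pi_1\Sigma_g,G)$. By Corollary \ref{cor_genus} and Proposition \ref{prop_torus}, it is flat over $\ZZ_{\bS}$, and its closed fibres have acyclic coordinate rings. Item (1) follows from Proposition \ref{prop_discrete} and Lemma \ref{lemma_basechange}.

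Over a field, $\cX_G(\bS)$ is the product of the schemes attached to the components, and its formation commutes with field extensions. In characteristic $p$, item (3) and the Cohen--Macaulay property follow from Propositions \ref{prop_nonreduced}, \ref{prop_open} and \ref{prop_torus}, Corollary \ref{cor_genus} and Section \ref{sec_reduction}. The set of points of $\operatorname{Spec}\ZZ_{\bS}$ with geometrically normal and Cohen--Macaulay fibre is constructible, so it also contains the generic point.

Suppose that $\Sigma$ is closed and $p\nmid|Z|$. Over $\CC$, the smooth locus carries a symplectic form \cite{HSS,Shu}, so the canonical class is trivial over some number field. Localize the ring of integers of that field at a prime above $p$. Over this discrete valuation ring, $\cX_G(\bS)$ is normal and Cohen--Macaulay, and its canonical class is represented by a divisor in the special fibre. This fibre is normal, so its components are disjoint Cartier divisors. Hence the dualizing sheaf is invertible, and the fibres are Gorenstein.
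\end{proof}

\subsection{The bracket}

Let $\sigma$ be the flip and $r^-=\sigma(r^+)$. For an arc $a$, let $r_a$ be $r^+$ if its chosen orientation is that of $\partial\Sigma$, and $r^-$ otherwise. Write $r_a=\tau+\overline{r}_a$.

\begin{proof}[Proof of Theorem \ref{thm_main}(4) and end of the proof of (6)]
To construct the bracket, we may assume that $\Sigma$ is connected. Suppose first that $\mathcal{A}\neq\emptyset$. Then $\Sigma$ retracts onto a graph with one vertex on each arc, and the half-edges at each vertex are linearly ordered. Each half-edge $i$ gives a translation action of $G$ on $\cX_G(\bS)=G^d$. For $c\in\fg^{\otimes2}$, let $c^{ij}$ be the tensor field obtained by letting the two factors of $c$ act at $i$ and at $j$. Over $\CC$, the bivector
$$P=\sum_a\ \sum_{i<j\text{ at }a}(\tau^{ij}-\tau^{ji})$$
is the quasi-Poisson structure of \cite{LBS,Nie}. It does not depend on the graph, and forgetting an arc amounts to taking invariants. By \cite[Theorem 7.1]{AKM}, its twist $P+\sum_a\sum_{i,j\text{ at }a}\overline{r}_a^{\,ij}$ is Poisson. This is the Fock--Rosly bivector \cite{FR}, and for standard $G$ it is the one of \cite[Theorem 1.1(6)]{Kor}. It equals
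$$\sum_a\Big(\sum_{i<j\text{ at }a}\big(r_a^{ij}-\sigma(r_a)^{ji}\big)+\sum_{i\text{ at }a}\overline{r}_a^{\,ii}\Big).$$
Let an edge have its ends $i$ at $a$ and $j$ at $b$. Then $\tau^{ii}=\tau^{jj}$ by invariance, so $\overline{r}_a^{\,ii}+\overline{r}_b^{\,jj}=r_a^{ii}-\sigma(r_b)^{jj}$. The bivector is therefore defined over $\ZZ$, and $\ZZ[G^d]$ is a Poisson subring of $\CC[G^d]$.

If $\Sigma$ is unmarked with boundary, add one arc. The ring $\CC[G^d]^G$ is a Poisson subalgebra, with Goldman's bracket \cite{Gol86,FR}. So $\ZZ[G^d]^G=\ZZ[G^d]\cap\CC[G^d]^G$ is a Poisson subring.

If $\Sigma$ is closed, remove a disc and add one arc. Let $\mathfrak{a}\subset\CC[G^{2g}]$ be the ideal of $\Hom(\pi_1\Sigma,G)$. The product of commutators is a moment map, and Goldman's bracket is obtained by taking invariant lifts, bracketing them and reducing modulo $\mathfrak{a}$ \cite{AKM}. In fact arbitrary lifts give the same result. Indeed, by the moment map condition and the form of the twist, the Hamiltonian vector field of an element of $\mathfrak{a}$ is, modulo $\mathfrak{a}$, a combination of the vector fields of the $G$-action. So it maps into $\mathfrak{a}$ every function which is invariant modulo $\mathfrak{a}$. Now $\ZZ_{\bS}[\Hom(\pi_1\Sigma,G)]$ is torsion-free, and its invariants have lifts to $\ZZ_{\bS}[G^{2g}]$. Their bracket is thus integral and invariant. This proves (4).

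Gluing two arcs $a$ and $b$ merges two vertices, concatenates their orders and forgets the resulting arc. This adds to $P$ the term $\sum(\tau^{ij}-\tau^{ji})$, with $i$ at $a$ and $j$ at $b$. On functions invariant under the diagonal action, the actions of $\fg$ at $a$ and at $b$ are opposite. So this term vanishes on them, $\tau$ being symmetric. The twists at $a$ and $b$ cancel on them too, because $\overline{r}_a=-\overline{r}_b$ when the gluing respects the orientations. So the gluing map is Poisson over $\CC$, hence over $\ZZ_{\bS}$ by flatness.
\end{proof}

\appendix

\section{The Steinberg variety and proof of Proposition \ref{prop_key}}\label{app}

We keep the notations of Section \ref{sec_modules}. Let $\theta_\nu$ be the tensor product with $\cL(\nu)$, and let $\mathbb{D}=R\mathcal{H}om(-,\cL(0))$.

\subsection{The braid group action}

\begin{lemma}\label{lemma_inverse}
The functor $\sT_s$ is an equivalence, with inverse $\mathbb{D}\sT_s\mathbb{D}\cong\theta_{s\omega}\sT_s\theta_{-\omega}$. For every $F$ there are an object $\Xi F$ and triangles
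$$\sT_s^{-1}F\to\Xi F\to F,\qquad F\to\Xi F\to\sT_sF.$$
\end{lemma}

\begin{proof}
By \eqref{eq_divisors} and the adjunction formula, the dualizing sheaf of $Y_s$ is $\cL(s\omega,-\omega)$. Since $Y_s$ is symmetric, the right adjoint of $\sT_s$ is $\sT_s'=\theta_{s\omega}\sT_s\theta_{-\omega}$, and this is $\mathbb{D}\sT_s\mathbb{D}$ by Grothendieck duality. Let $L=\cL(0)$ or $\cL(-\omega)$. By Lemma \ref{lemma_Ts}, $\sT_s'\sT_sL\cong L$, so the unit on $L$ is the multiplication by some $f\in k[T]$. Then $\sT_s(f)=s(f)$ is a split injective endomorphism of a line bundle, so $f$ is invertible. The counit on $\sT_sL$ is then invertible too. The adjunction is linear over $\tG_s$. Locally on $\tG_s$, the two bundles $L$ generate the derived category, and so do the two bundles $\sT_sL$, because $\tG$ is closed in a $\mathbb{P}^1$-bundle. So $\sT_s$ is an equivalence.

Define $\Xi$ by the correspondence $Y_1+Y_s$. The two triangles come from its restrictions to $Y_1$ and to $Y_s$, whose kernels are given by \eqref{eq_divisors}.
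\end{proof}

\begin{lemma}\label{lemma_braid}
Let $\lambda\in\Lambda^+$ have height $h$ and let $w=s_1\cdots s_l$ be a reduced word. The object $E_{w\lambda}=\sT_{s_1}^{-1}\cdots\sT_{s_l}^{-1}\cL(\lambda)$ lies in $\cD_{<h}(\tG)^\perp$, is isomorphic to $\cL(w\lambda)$ modulo $\cD_{<h}(\tG)$, and depends only on $w\lambda$. The functors $\sT_s$ satisfy the braid relations.
\end{lemma}

\begin{proof}
The functors $\sT_s^{\pm1}$ preserve $\cD_{<h}(\tG)$, hence its right orthogonal, which contains $\cL(\lambda)$. The second claim follows from Lemma \ref{lemma_Ts}. The right orthogonal embeds fully faithfully in the quotient, whence the third.

Let $\beta$ be the composite of the $\sT_s^{-1}$ along one side of a braid relation, followed by the inverse of the composite along the other side. Then $\beta\cL(\lambda)\cong\cL(\lambda)$ for all dominant $\lambda$. The kernel of $\beta$ is a complex on $\tG\times\tG$ supported on $Y$. Take for $\lambda$ the large multiples of a regular weight. Serre vanishing shows that the kernel is a sheaf, flat over the first factor, with fibres of length one. So it is a line bundle on the graph of a morphism $\tG\to\tG$. This morphism is the identity on the regular semisimple locus, and $\beta\cL(0)\cong\cL(0)$. Hence $\beta\cong\mathrm{id}$.
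\end{proof}

Moreover $\sT_s$ commutes with $\theta_\nu$ if $\langle\nu,\alpha^\vee\rangle=0$, and $\theta_\nu\cong\sT_s\theta_{s\nu}\sT_s$ if $\langle\nu,\alpha^\vee\rangle=1$, by Lemma \ref{lemma_inverse}. With the braid relations and $\theta_\nu\theta_{\nu'}=\theta_{\nu+\nu'}$, this is Bernstein's presentation of the extended affine braid group \cite[Theorem 1.1.3]{BR}. We obtain equivalences $\sT_y$ for $y\in\Lambda\rtimes W$, defined up to isomorphism. They satisfy $\sT_y\sT_{y'}\cong\sT_{yy'}$ when the lengths add, and $\sT_{t_\lambda}\cong\theta_\lambda$ for $\lambda$ dominant.

The presentation is invariant under reversal of words. So we may normalize the length by $\ell(t_\lambda w)=|\lambda|+\ell(w)$, for $\lambda\in\Lambda^+$ and $w\in W$. Then $t_\lambda w_0$ is the longest element of $Wt_\lambda W$, and $E_{w\lambda}\cong\sT_{wt_\lambda w_0}\cL(0)$.

Let $\cP$ be the smallest class of objects which contains all the $\sT_y\cL(0)$ and is stable under extensions, under the shift $[1]$ and under direct summands.

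\begin{lemma}\label{lemma_positive}
The class $\cP$ is stable under every $\sT_y$, and $\pi_*$ sends it to good complexes. For $\nu\in\Lambda^+$, it contains the kernel of $\nabla(\nu)\otimes\cL(0)\to\cL(\nu)$.
\end{lemma}

\begin{proof}
The generator attached to an affine simple reflection is conjugate in the braid group to one attached to a finite simple reflection \cite[Lemma 2.1.1]{BM}. So the triangles of Lemma \ref{lemma_inverse} exist for every affine simple reflection $s$. Let $F=\sT_y\cL(0)$. If $sy>y$, then $\sT_sF$ is a generator of $\cP$. Otherwise $\sT_s^{-1}F$ is one, and the triangles give $\sT_sF\in\cP$. The elements of length zero permute the generators. This proves the first claim.

If $y\in Wt_\lambda W$ with $\lambda$ dominant, then $\sT_y$ is $\theta_\lambda$ composed on both sides with functors $\sT_s^{\pm1}$, $s\in W$. So $\pi_*\sT_y\cL(0)\cong\tN_\lambda$, which is good by Proposition \ref{prop_resolution}.

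We prove the last claim by induction on $h=|\nu|$. The induction hypothesis implies that $\cP$ contains $V\otimes\cL(0)$ for every good $V$ of height $<h$. Let $K$ be the kernel of $\nabla(\nu)\otimes\cO\to N_\nu$. By Proposition \ref{prop_resolution}, $\pi^*K$ lies in $\cP$ and in $\cD_{<h}(\tG)$. It remains to treat the fibre $F$ of $\pi^*N_\nu\to\cL(\nu)$. Since $\pi^!=\pi^*$, Lemma \ref{lemma_weights} shows that $F\in\cD_{<h}(\tG)^\perp$. Modulo $\cD_{<h}(\tG)$, it is an iterated extension of the $\cL(\nu')$, with $\nu'\in W\nu$ and $\nu'\neq\nu$. By full faithfulness, it is an iterated extension of the $E_{\nu'}$, which lie in $\cP$.
\end{proof}

\subsection{Sections on the components}

Fix $\lambda,\nu\in\Lambda^+$, and set $M=\tN_\lambda\otimes_{\cO}\tN_\nu$ and $C_w=\Gamma(Y_w,\cL(\lambda,\nu))$. Since $Y$ has the expected dimension, the derived tensor product is $R\Gamma(Y,\cL(\lambda,\nu))$. So $M=\Gamma(Y,\cL(\lambda,\nu))$. As $Y$ is reduced, $M$ embeds in $\bigoplus_wC_w$. We write $m_w$ for the components of $m\in M$.

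\begin{lemma}\label{lemma_components}
The module $C_w$ is good and flat over $k[T]$, and $M\to C_w$ is onto.
\end{lemma}

\begin{proof}
Let $\cK$ be the kernel of $\sT_w$, on $\tG\times\tG$. The kernel of $\mathbb{D}\sT_w\mathbb{D}$ is $\cK'=\cK^\vee[n]$. For all dominant $\lambda,\nu$, the complexes
$$R\Gamma(\cK\otimes\cL(\lambda,\nu))=\pi_*\theta_\lambda\sT_w\cL(\nu),\qquad R\Gamma(\cK'\otimes\cL(\lambda,\nu))=\pi_*\theta_\lambda E_{w\nu}$$
are good, by Lemma \ref{lemma_positive}. So they lie in degrees $\leq0$, and by Serre vanishing so do $\cK$ and $\cK'$. These two complexes are supported on $Y$, which has codimension $n$, and each is the dual of the other shifted by $n$. So both lie in degree $0$, and $\cK$ is a Cohen--Macaulay sheaf of dimension $n$. The fibres of $Y\to T$ have dimension $n-r$, so $\cK$ is flat over $T$. Over the regular semisimple locus it is $\cO_{Y_w}$, so it is a torsion-free sheaf of rank one on $Y_w$.

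The isomorphism $\cL(0)\cong\sT_w\cL(0)$ gives an invariant section $u$ of $\cK$. Apply $\pi_*\theta_\lambda\sT_w$ to $\nabla(\nu)\otimes\cL(0)\to\cL(\nu)$. We get the map
$$\tN_\lambda\otimes\nabla(\nu)\to\Gamma(\cK\otimes\cL(\lambda,\nu)),\qquad a\otimes v\mapsto avu.$$
Its fibre is good by Lemma \ref{lemma_positive}, so it is onto. Taking $\lambda$ and $\nu$ large, we see that $u$ generates $\cK$, so $\cK=\cO_{Y_w}$. This proves goodness and surjectivity. Finally, $C_w$ is the only cohomology of a finite \v{C}ech complex of flat $k[T]$-modules, so it is flat.
\end{proof}

\begin{lemma}\label{lemma_divisible}
Let $\alpha$ be a positive root with $s_\alpha w>w$, and let $m\in M$. If $m_{s_\alpha w}=0$, then $m_w\in(1-e^\alpha)C_w$.
\end{lemma}

\begin{proof}
The elements $1-e^\beta$, for $\beta>0$, are pairwise coprime in $k[T]$, and $C_w$ is flat. So we may work over the open set $T_\alpha$ where $e^\beta\neq1$ for all roots $\beta\neq\pm\alpha$. Let $L$ be the Levi subgroup with roots $\pm\alpha$, and let $B_L=B\cap L$. The hypothesis on $w$ means that $B_L\subset{}^wB$. So there is a map
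$$j:G\times(\widetilde{L}\times_L\widetilde{L})\to Y,\qquad(g,x,l_1B_L,l_2B_L)\mapsto(gxg^{-1},gl_1B,gl_2wB).$$
It sends the diagonal component to $Y_w$ and the other one to $Y_{s_\alpha w}$. By \eqref{eq_divisors} for $L$, the restriction of $j^*m$ to $G\times\widetilde{L}$ vanishes on the divisor $e^\alpha=1$.

It remains to see that $G\times\widetilde{L}\to Y_w$ is faithfully flat over $T_\alpha$. Over $T_\alpha$, the map $B\times^{B_L}B_L\to B$ is \'etale, because $1-\operatorname{Ad}x$ is invertible on $\operatorname{Lie}B/\operatorname{Lie}B_L$. It is bijective by the Jordan decomposition, since the centralizer in $B$ of an element of $T_\alpha$ lies in $B_L$. So $G\times^{B_L}B_L\to\tG$ is an isomorphism over $T_\alpha$. The map $j$ then induces a section of $p_1$, which identifies $G\times^{B_L}B_L$ with $Y_w$ over $T_\alpha$. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_key}]
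Take $\nu=\lambda^*$. Choose a total order $\prec$ on $W$ refining the Bruhat order. Let $m\in M$ be non-zero, and let $w$ be the largest element with $m_w\neq0$. By Lemma \ref{lemma_divisible} and flatness, $m_w$ is divisible by the product in \eqref{eq_schubert}. By Lemma \ref{lemma_components}, $m_w=(c_wm')_w$ for some $m'\in M$. By \eqref{eq_schubert}, $m-c_wm'$ has non-zero components only at elements $v\prec w$. By induction, the kernel of $M\to C_{w_0}$ is $\sum_{w\neq w_0}c_wM$.

Let $I\subset k[T]\otimes_Sk[T]$ be the ideal of the graph of $w_0$. It contains the $c_w$ with $w\neq w_0$, and it kills $C_{w_0}$. So this kernel is $IM$, and Lemma \ref{lemma_GS} gives
$$Q_\lambda\otimes_{S_\lambda}k[T]=M/IM\cong C_{w_0}\subset k[G/T\times T].$$
Since $k[T]$ is free over $S_\lambda$, the map $\iota_\lambda$ is injective and $Q_\lambda$ is a direct summand of $C_{w_0}$. By Lemma \ref{lemma_components}, it is good and flat over $S$.
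\end{proof}

\begin{thebibliography}{Gol86}

\bibitem[AKM]{AKM} A. Alekseev, Y. Kosmann-Schwarzbach and E. Meinrenken, \emph{Quasi-Poisson manifolds}, Canad. J. Math. 54 (2002).

\bibitem[BaR]{BaR} P. Bardsley and R. W. Richardson, \emph{\'Etale slices for algebraic transformation groups in characteristic $p$}, Proc. London Math. Soc. 51 (1985).

\bibitem[BS]{BS} G. Bellamy and T. Schedler, \emph{Symplectic resolutions of character varieties}, Geom. Topol. 27 (2023).

\bibitem[Bez]{Bez} R. Bezrukavnikov, \emph{Quasi-exceptional sets and equivariant coherent sheaves on the nilpotent cone}, Represent. Theory 7 (2003).

\bibitem[BM]{BM} R. Bezrukavnikov and I. Mirkovi\'c, \emph{Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution}, Ann. of Math. 178 (2013).

\bibitem[BR]{BR} R. Bezrukavnikov and S. Riche, \emph{Affine braid group actions on derived categories of Springer resolutions}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).

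\bibitem[Don]{Don} S. Donkin, \emph{Invariants of several matrices}, Invent. Math. 110 (1992).

\bibitem[EL]{EL} B. Elias and A. Lauda, \emph{Trace decategorification of the Hecke category}, J. Algebra 449 (2016).

\bibitem[FS]{FS} L. Fargues and P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[FR]{FR} V. Fock and A. Rosly, \emph{Poisson structure on moduli of flat connections on Riemann surfaces and the $r$-matrix}, Amer. Math. Soc. Transl. Ser. 2, 191 (1999).

\bibitem[FvdK]{FvdK} V. Franjou and W. van der Kallen, \emph{Power reductivity over an arbitrary base}, Doc. Math., Extra Volume Suslin (2010).

\bibitem[FG]{FG} J. Fulman and R. Guralnick, \emph{Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements}, Trans. Amer. Math. Soc. 364 (2012).

\bibitem[Gin]{Gin} V. Ginzburg, \emph{Perverse sheaves and $\CC^*$-actions}, J. Amer. Math. Soc. 4 (1991).

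\bibitem[Gol84]{Gol84} W. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. 54 (1984).

\bibitem[Gol86]{Gol86} W. Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. 85 (1986).

\bibitem[GK]{GK} M. Gros and M. Kaneda, \emph{Contraction par Frobenius et modules de Steinberg}, Ark. Mat. 56 (2018).

\bibitem[Has]{Has} M. Hashimoto, \emph{Good filtrations of symmetric algebras and strong $F$-regularity of invariant subrings}, Math. Z. 236 (2001).

\bibitem[HSS]{HSS} H.-C. Herbig, G. Schwarz and C. Seaton, \emph{When does the zero fiber of the moment map have rational singularities?}, Geom. Topol. 28 (2024).

\bibitem[HH]{HH} M. Hochster and C. Huneke, \emph{Tight closure and strong $F$-regularity}, M\'em. Soc. Math. France 38 (1989).

\bibitem[Jan]{Jan} J. C. Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

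\bibitem[Knu]{Knu} A. Knutson, \emph{Some schemes related to the commuting variety}, J. Algebraic Geom. 14 (2005).

\bibitem[Kor]{Kor} J. Korinman, \emph{Triangular decomposition of character varieties}, arXiv:1904.09022.

\bibitem[KK]{KK} B. Kostant and S. Kumar, \emph{$T$-equivariant $K$-theory of generalized flag varieties}, J. Differential Geom. 32 (1990).

\bibitem[LaS]{LaS} V. Landazuri and G. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra 32 (1974).

\bibitem[LNY]{LNY} P. Li, D. Nadler and Z. Yun, \emph{Functions on the commuting stack via Langlands duality}, arXiv:2301.02618.

\bibitem[LBS]{LBS} D. Li-Bland and P. \v{S}evera, \emph{Moduli spaces for quilted surfaces and Poisson structures}, Doc. Math. 20 (2015).

\bibitem[LiS]{LiS} M. Liebeck and A. Shalev, \emph{Fuchsian groups, finite simple groups and representation varieties}, Invent. Math. 159 (2005).

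\bibitem[Nie]{Nie} X. Nie, \emph{The quasi-Poisson Goldman formula}, J. Geom. Phys. 74 (2013).

\bibitem[SY]{SY} J. Sempliner and X. Yang, \emph{On the normality of the commuting scheme}, arXiv:2609.27360.

\bibitem[Shu]{Shu} C. Shu, \emph{Singularities of character varieties}, arXiv:2412.03436.

\bibitem[Sim]{Sim} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety II}, Publ. Math. IH\'ES 80 (1994).

\bibitem[St65]{St65} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965).

\bibitem[St75]{St75} R. Steinberg, \emph{On a theorem of Pittie}, Topology 14 (1975).

\bibitem[vdK]{vdK} W. van der Kallen, \emph{Good Grosshans filtration in a family}, arXiv:1109.5822.

\end{thebibliography}

\end{document}
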